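\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\CycAss{\O_{\rm cycass}}
\def\surf{\O_{\rm surf}}
\def\Sg{\Sigma}
\def\del{\partial}
\def\eps{\epsilon}
\def\Arf{\operatorname{Arf}}

\begin{document}

\title[Words, arcs and gradings]{Words, arcs and gradings:\\ the modular envelopes of all suboperads of the cyclic associative operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Kaufmann compute the pushforward of the cyclic associative operad to modular operads and obtain the topological types of bordered surfaces. We carry out this computation for every cyclic suboperad, in every genus and arity. Restricting the valences of ribbon graphs produces a line field modulo an explicit integer $d$. Outside finitely many genera and arities, the modular envelope consists of surfaces with such a grading. The remaining cases are determined as well, and they contain additional hyperelliptic classes. The proof also counts the components of flip graphs of dissections of a marked surface into polygons of prescribed sizes.
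\end{abstract}

\maketitle

\section*{Introduction}

A ribbon graph determines a surface, and contracting an edge which is not a loop leaves this surface unchanged. That there is no further invariant amounts to a computation of the modular envelope \cite{GK} of the cyclic associative operad. Berger and Kaufmann \cite[Theorem B]{BK} state it as the identification $k_!(\CycAss)\cong\surf$ of a left Kan extension between Feynman categories, and prove it by a normal form for cyclic words. Other proofs are in \cite{CL,Do,Mar}. All of them use vertices of arbitrary valence. We determine what happens when only some valences are available, as is the case for totally associative $(d+1)$-ary algebras.

The symmetric group of a finite set acts transitively on its cyclic orders. Hence every cyclic suboperad of $\CycAss$ is of the form $\O_N$, consisting of all cyclic orders on the sets $S$ with $|S|-2\in N$. Here $N\subset\Z_{\ge-2}$ is any set which contains $a+b$ whenever it contains $a,b\ge-1$. Let $j:\mathfrak F^{\rm cyc}\to\mathfrak F^{\rm mod}$ be the inclusion of \cite{BK}. The set $k_!(\O_N)(*_S)$ is the disjoint union of the sets $j_!(\O_N)(*_{S,h})$, where $h$ is the loop number. Each of these is empty unless $D=2h-2+|S|$ lies in $N$. For $D\in N$ it is a quotient of the set of \emph{words}, that is, of one-vertex ribbon graphs with $h$ loops and legs $S$. If $D\le0$ there is only one word.

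A word is a polygon with $D+2$ sides, of which $h$ pairs are glued. The glued surface carries a line field with a single singularity of order $D$. For $d\mid D$, the winding numbers of this line field modulo $d$ form a \emph{$\Z/d$-grading}. A grading is \emph{odd} if $d$ is even, $S=\emptyset$, and all arcs have odd winding number. For $D=2d$, a word is \emph{hyperelliptic} if only opposite sides are glued. Passing to the opposite side is then an involution of $S$.\vspace{1ex}

{\bf Theorem A.}
{\em Let $\O_N$ be any cyclic suboperad of $\CycAss$, let $D=2h-2+|S|$ be a positive element of $N$, and put
\[
d=\gcd\big(\{D\}\cup\{a:\ 0<a<D,\ a\in N,\ D-a\in N\}\big).
\]
\begin{enumerate}
\item If $D\ge3d$, then $j_!(\O_N)(*_{S,h})$ is the set of isomorphism classes of surfaces with loop number $h$, legs $S$ and a $\Z/d$-grading which is not odd.
\item If $D=2d$, two non-hyperelliptic words are identified if and only if their graded surfaces are isomorphic. A hyperelliptic word is identified precisely with the hyperelliptic words having the same surface type and the same involution of $S$. The non-hyperelliptic words realize all graded surfaces that are not odd, except those of hyperelliptic words when the genus is at most one or $d=4$.
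\item If $D=d$, no two words are identified.
\end{enumerate}
}\vspace{1ex}

For $\O_N=\CycAss$ one has $d=1$, and this is the identification of Berger and Kaufmann. In general $d=\gcd N$ for all large $D\in N$, so that (2) and (3) concern finitely many pairs $(h,|S|)$. The identifications are compatible with the gluing of surfaces along legs.

The graded surfaces can be listed. A \emph{hole} is a boundary component or a puncture. Suppose that there are $\nu$ holes and that the $i$-th carries $m_i-2$ legs. We number the punctures; forgetting the numbering gives the sets of Theorem A.\vspace{1ex}

{\bf Theorem B.}
{\em Let $d\mid D$. In genus zero, the isomorphism classes of $\Z/d$-gradings on a surface of given type form a torsor under the abelian group
\[
\mathsf A=\Big\langle\del_1,\dots,\del_\nu\ \Big|\ d\del_i,\ \ \textstyle\sum_i\del_i,\ \ (m_i-2)\del_i,\ \ m_l\del_i+m_i\del_l\ \ (i\ne l)\Big\rangle .
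\]
In positive genus, complete invariants and the numbers of classes are those of Table \ref{table}.}\vspace{1ex}

\begin{table}[h]
\begin{tabular}{l|l|l}
case&invariants (\S\ref{par:invariants})&number of classes\\
\hline
$g=1$&rotation number, colouring, Arf invariant&$\tau_{\rm odd}+\kappa c\,\tau_{\rm even}$\\
$g\ge2$, $d$ odd&none&$1$\\
$g\ge2$, $d\equiv2\bmod4$&colouring&$1+c$\\
$g\ge2$, $4\mid d$&colouring, Arf invariant&$1+2c$
\end{tabular}
\caption{\label{table}Here $c=2^{\nu-1}$ if all $m_i$ are even, and $c=0$ otherwise. The numbers $\tau$ count the odd and the even divisors of $\gcd(d,m_1,\dots,m_\nu)$. The factor $\kappa$ is $2$ if $4\mid d$ and some $m_i\equiv2\bmod4$, and $1$ otherwise.}
\end{table}

Part (1) of Theorem A already holds before dividing by the mapping class group. A \emph{dissection} is an isotopy class of arc systems cutting a marked surface into polygons. A \emph{flip} replaces an arc between two different polygons by another diagonal of their union, keeping the unordered pair of sizes.\vspace{1ex}

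{\bf Theorem C.}
{\em Let $a_1,\dots,a_n$ be positive integers with sum $D$ and greatest common divisor $d$, and let $D\ge3d$. On any marked surface with $2h-2+|S|=D$, the flip graph of dissections into polygons with $a_1+2,\dots,a_n+2$ sides has one component for each $\Z/d$-grading which is not odd. It thus has $d^h-(d/2)^h$ components if $d$ is even and $S=\emptyset$, and $d^h$ components otherwise. The statement fails for $D=2d$.}\vspace{1ex}

The computation for $\CycAss$ has been extended before in other directions. Costello \cite{Co} determined the derived envelope, Braun \cite{Br} treated unoriented surfaces, and Giansiracusa \cite{Gi} treated surfaces with local structures, including $r$-spin structures. In these results all valences occur, and the structure is built into the cyclic operad. Here the graphs carry no labels and the grading is created by the missing valences. The analogue of Costello's theorem is then false, see Remark \ref{rmk:derived}.

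Dissections also index chambers in strata of meromorphic quadratic differentials; a disconnected flip graph appears in this context in \cite{BMQS}. Accordingly, our invariants are of the kinds which distinguish components of strata \cite{KZ,Bo1,Bo2,CG,AA}. The closest of these results is Boissy's classification of abelian differentials with marked separatrices \cite{Bo2}. Theorem C extends the connectivity of the flip graph of triangulations \cite{Hat}, and it parallels the monodromy theorem of Calderon and Salter \cite{CS} for holomorphic abelian differentials of genus at least five. No result on strata is used below.

We proceed in five steps.

\noindent In \S1 the pushforward is reduced to an equivalence relation on words, and gradings are introduced.

\noindent In \S2 we prove a connectivity theorem for systems of arcs of winding number zero.

\noindent In \S3 we develop rules for inserting a handle into a word.

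\noindent In \S4 these are combined to prove Theorems A and B.

\noindent In \S5 we deduce Theorem C.

\section{Words and graded surfaces}

\subsection{Basic definitions}
A \emph{marked surface} is a compact connected oriented surface $\Sg$ with a finite nonempty set $V$ of vertices meeting every boundary component. The vertices divide the boundary into \emph{sides}. When these are labelled by a set $S$ we call them \emph{legs}. The \emph{holes} are the boundary components and the interior vertices, or \emph{punctures}. For genus $g$ and $\nu$ holes we put $h=2g+\nu-1$, and call $D=2h-2+|S|$ the \emph{area}. With $m_i$ as above, $\sum m_i=D+4-4g$. Isomorphisms preserve the orientation, the vertices and the labels. An isomorphism class is a \emph{type}; these are the elements of $\surf$.

An \emph{arc} is an isotopy class of simple paths with ends in $V$ which are neither contractible nor isotopic to a side. Disjointness refers to interiors. Cutting along a nonseparating arc lowers $h$ by one and preserves $D$. A \emph{cut system} consists of $h$ disjoint arcs with connected complement. This complement is a polygon, and its sides spell a cyclic word in which each leg occurs once and each arc occurs as a \emph{chord} $t,\bar t$. In this way words correspond to isomorphism classes of marked surfaces with a cut system.

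\subsection{Exchanges and the pushforward}
Two cut systems differ by an \emph{exchange} if they have $h-1$ arcs in common. The complement of these arcs is an \emph{annulus}, one of whose holes may be a puncture. Its nonseparating arcs, which we call \emph{spanning}, are obtained from each other by sliding the two ends.

Write the word as $(tX\bar tY)$ with $|X|=p$ and $|Y|=q$, so that $p+q=D$. The exchange $(x,y)\in\Z^2/(p,q)$ at $t$ moves $x$ letters from the front of $X$ to its back, and $y$ letters from the back of $Y$ to its front. We require $x=0$ if $p=0$, and $y=0$ if $q=0$. The \emph{shift} of the exchange is $x+y$. For $d\mid D$, a \emph{$d$-exchange} is one whose shift is divisible by $d$, and \emph{$d$-equivalence} is the relation generated by $d$-exchanges.

If $0\le x\le p$ and $0\le y\le q$, the old and the new arc are disjoint and cut the annulus into polygons of areas $a=x+y$ and $D-a$. This is an elementary mutation in the sense of \cite{BK}. We call it a \emph{mutation of area $a$}.

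\begin{lem}\label{lem:all}
Any two cut systems of a marked surface are joined by exchanges.
\end{lem}
\begin{proof}
We may assume $D\ge1$. Every cut system lies in a triangulation. The cut systems in a triangulation are the complements of the spanning trees of the dual graph, so they are joined by exchanges. Triangulations are joined by flips \cite{Hat}, and two triangulations related by a flip have a cut system in common.
\end{proof}

\begin{lem}\label{lem:gcd}
Let $\emptyset\ne A\subset\{1,\dots,D-1\}$ and $d=\gcd(A\cup\{D\})$. The mutations at a chord with areas in $A$ generate exactly the $d$-exchanges at this chord.
\end{lem}
\begin{proof}
Exchanges compose by adding the pairs $(x,y)$. The claim is clear if $pq=0$. Otherwise, for $0<a<D$, two of the mutations of area $a$ differ by $(1,-1)$, which generates the exchanges of shift zero.
\end{proof}

\begin{prop}\label{prop:push}
In the situation of Theorem A, the set $j_!(\O_N)(*_{S,h})$ is the set of words if $D=d$, and the set of $d$-equivalence classes of words if $D\ge2d$.
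\end{prop}
\begin{proof}
By the colimit formula for the Kan extension \cite[\S5]{BK}, it is the set of connected ribbon graphs with legs $S$, loop number $h$ and valences in $N+2$, modulo isomorphisms and forest contractions. Contracting a spanning tree gives a word. Any two spanning trees are joined by replacing one edge at a time. Contracting the common part of two neighbouring trees leaves two vertices, of valences $a+2$ and $D-a+2$, where $0\le a\le D$ and $a,D-a\in N$. The two words then differ by a mutation of area $a$, which is trivial for $a\in\{0,D\}$. Conversely, each such mutation comes from a two-vertex graph. Now apply Lemma \ref{lem:gcd}.
\end{proof}

\subsection{Gradings}
Fix $d\mid D$. Consider line fields on $\Sg\setminus V$ which are tangent to the sides, radial at the vertices, and have finitely many interior singularities, all of order divisible by $d$. Here an $n$-pronged singularity has order $n-2$. Oriented arcs and simple closed curves have winding numbers $w\in\Z/d$, counted in half turns, which are invariant under isotopy.

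\begin{df}
A \emph{$\Z/d$-grading} is a function $w$ obtained in this way. An arc is \emph{admissible} if $w$ vanishes on it, and a cut system is admissible if all its arcs are.
\end{df}

We use the following standard consequences of obstruction theory and the Poincar\'e--Hopf formula, cf.\ \cite{Se,LP}.
\begin{enumerate}
\item[(G1)] Legs have $w=0$. The oriented sides $e$ of a polygon bounded by arcs and legs satisfy $\sum(1-w(e))=2$. This fixes our sign convention.
\item[(G2)] The gradings form a torsor under $H^1(\Sg,V\cup\del\Sg;\Z/d)\cong H_1(\Sg\setminus V;\Z/d)$. Thus a grading is determined by its values on a cut system, and these are arbitrary. The Dehn twist about $c$ adds $\pm w(c)[c]$.
\item[(G3)] A curve parallel to a hole of a subsurface cut out by arcs has winding number $\pm\sum(1-w(e))$, summed over the sides of the hole. The winding numbers of the three boundary curves of a pair of pants add up to $\pm2$. A curve cutting off a planar region with holes $i\in I$ has winding number $\pm(\sum_Im_i-2)$.
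\end{enumerate}
Since triangulations are joined by flips, any antisymmetric function on arcs satisfying (G1) is determined by its values on a cut system, and is therefore a grading.

Each cut system is admissible for exactly one grading, and this defines the graded surface of a word. By (G1), an exchange preserves this grading if and only if it is a $d$-exchange. Line fields glue along legs, so the construction respects the modular operad compositions.

A \emph{colouring} is a partition of $V$ into two unordered classes such that every leg joins different classes. It defines a $\Z/2$-grading, in which the admissible arcs are those joining different classes. For even $d$, a grading is \emph{bipartite} if its reduction modulo $2$ is of this form. It is odd exactly if one class is empty, and then it has no admissible arc. A word of even area is bipartite if and only if every chord encloses an even number of letters.

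\subsection{Hyperelliptic words}
\begin{lem}\label{lem:hyp}
Let $D=2d$. The $d$-equivalence class of a hyperelliptic word consists of the hyperelliptic words with the same type and the same involution of $S$.
\end{lem}
\begin{proof}
At each chord $|X|=|Y|=d$, and a $d$-exchange rotates $X$ and $Y$ by the same amount in the same direction. So opposite letters remain opposite.

The exchange $(1,-1)$ moves a chord past the next pair of opposite letters and interchanges these two letters. We can therefore reach a word $(t_1\cdots t_h\,U\,\bar t_1\cdots\bar t_h\,U')$. For even $h$ it has a single hole, with legs in the cyclic order $(UU')$. For odd $h$ it has two holes $(U)$ and $(U')$. Moving all chords past one pair of legs rotates $UU'$ in the first case, and rotates $U$ and $U'$ simultaneously in the second. Up to these rotations, the word is determined by the type and the involution.
\end{proof}

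For $d=1$ all our statements follow from Lemmas \ref{lem:all} and \ref{lem:gcd}. In \S\S2--4 we assume that $d\ge2$ and $D=rd$ with $r\ge2$.

\section{Admissible cut systems}

\begin{thm}\label{thm:conn}
Let $w$ be a grading of $\Sg$ which is not odd.
\begin{enumerate}
\item[(a)] There is an admissible cut system.
\item[(b)] Any two admissible cut systems are joined by $d$-exchanges if $r\ge3$. The same holds for $r=2$ in genus zero, provided that $S\ne\emptyset$ or $d$ is even.
\end{enumerate}
\end{thm}

We first connect cut systems through arcs with $w\in\{0,\pm1\}$, and then remove the values $\pm1$.

\subsection{Pieces and staircases}
A \emph{piece} is a marked surface with an antisymmetric function $w$ on its oriented arcs and sides, with values in $\frac12\Z/d\Z$, satisfying the polygon rule of (G1). In addition, each side $e$ has a \emph{length} $\ell(e)\in\frac12\Z$ congruent to $1-w(e)$. The \emph{mass} of the piece is
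\[
\mu=2h-2+\textstyle\sum_e\ell(e).
\]
Giving all legs length $1$ makes $\Sg$ a piece of mass $D$. The \emph{norm} $\|\alpha\|$ of an arc is the distance from $w(\alpha)$ to $d\Z$. When cutting along $\alpha$, we give its two copies the lengths $1\pm\|\alpha\|$. This preserves the total mass, so the polygon rule shows that $\mu\in d\Z$.

Consider an annular piece. The lifts of its spanning arcs to the universal cover have a \emph{height}, congruent to $w$ for a suitable orientation, which increases by $\ell(e)$ when an end slides forward over a side $e$. The deck transformation adds $\mu$. A \emph{staircase} is a triangulation by spanning arcs. It lifts to a periodic lattice path, each step of which slides one end over one side. Every spanning arc lies in a staircase, and any two staircases are joined by changing one arc at a time. If $\mu\ne0$, the height along a staircase is unbounded in both directions.

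\begin{lem}\label{lem:stair}
Let $\mu=sn$, where $n>0$ and $s\ge2$ is an integer. Let $I$ be an interval whose translates $I+ln$ are disjoint and are all met by the heights of every staircase. Then any two spanning arcs with heights in $I+n\Z$ are joined by a sequence of such arcs in which neighbours are disjoint and have different levels $l\in\Z/s$.
\end{lem}
\begin{proof}
Each staircase contains arcs of all $s$ levels, so its arcs with heights in $I+n\Z$ can be joined. Two staircases differing in one arc have at least one such arc in common.
\end{proof}

\begin{lem}\label{lem:euclid}
Let $M\in\frac12\Z$ with $M>1$, and let $R$ be a piece with $|\ell(e)-1|\le M$ for all sides. Call an arc \emph{short} if its norm is less than $M$. If $\mu\ne0$, there is a cut system of short arcs. If $\mu\ge2d$, any two such systems are joined by exchanges through such systems.
\end{lem}
\begin{proof}
Suppose that $\alpha$ has the largest norm $M'$ in a cut system, and that $M'\ge M$. In the annulus cut out by the other arcs, all lengths have absolute value at most $M'+1$. A staircase therefore contains an arc of norm at most $(M'+1)/2<M'$. Replacing $\alpha$ by this arc and repeating proves existence.

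For connectivity we use descending induction on $M$, starting from Lemma \ref{lem:all} for $M>d/2$, and then induction on $h$. The case $h\le1$ is trivial, so let $h\ge2$ and $M\le d/2$. Call two arcs adjacent if they lie in a common cut system. By existence and the induction on $h$, it suffices to show that the short nonseparating arcs form a connected graph $G$.

By the statement for $M+\frac12$, the nonseparating arcs of norm at most $M$ form a connected graph. For such an arc $\alpha$, let $L(\alpha)\neq\emptyset$ be the set of short arcs adjacent to it. We must show that $L(\alpha)\cup L(\beta)$ lies in one component of $G$ whenever $\alpha$ and $\beta$ are adjacent arcs of norm at most $M$. If $h\ge3$, both sets are connected by induction, and they meet by existence.

Let $h=2$. In the annulus $R\setminus\alpha$, write the height of a spanning arc as $ld+u$ with $|u|$ equal to its norm, and call $l$ modulo $\mu/d$ its level. Two disjoint spanning arcs $\gamma,\gamma'$ of norm at most $M$ and of different levels cut the annulus into two polygons of nonzero mass. If the two copies of $\alpha$ lie in different polygons, then $\gamma$ and $\gamma'$ are adjacent. Otherwise, regluing $\alpha$ turns one polygon into an annulus of nonzero mass. It contains a short spanning arc, and this arc is adjacent to both $\gamma$ and $\gamma'$.

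Together with Lemma \ref{lem:stair} for $I=(-M,M)$, this shows that $L(\alpha)$ lies in one component of $G$, and likewise $L(\beta)$. A staircase through $\beta$ contains some $\beta'\in L(\alpha)$ of another level. By the preceding paragraph, $\beta'$ belongs to $L(\beta)$ or is adjacent to an element of $L(\beta)$.
\end{proof}

We shall use the case $M=\frac32$. Arcs of norm at most $1$, and cut systems made of them, are called \emph{small}.

\subsection{Half-arcs}
A piece is \emph{tame} if it is cut from $(\Sg,w)$ and all its lengths lie in $\{0,1,2\}$. We also consider arcs from an interior point $o$ of a side to a vertex. The \emph{weight} of such an arc is the value of $w$ after sliding its start to a fixed end of that side. Since the lengths are at most $2$, we have the following sliding principle for every $u\in\Z/d$.

\begin{enumerate}
\item[(S)] When the end of an arc slides over consecutive sides of total length at least $d-2$, some position has weight $u$ or $u+1$. The first such position is reached after length at most $d-1$.
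\end{enumerate}

\begin{lem}\label{lem:exist}
Let $R$ be a tame piece of positive mass, $o$ an interior point of a side, and $u\in\Z/d$. There is a nonseparating arc from $o$ of weight $u$ or $u+1$, unless $R$ is a disc, an annulus whose other hole has length zero, or a one-holed torus of mass $d$.
\end{lem}
\begin{proof}
If another hole has positive length, slide the end of an arc repeatedly around it. If $R$ is a one-holed torus of mass at least $2d$, the sides not containing $o$ have total length at least $2d-4\ge d-2$, and (S) applies again.

In the remaining case all other holes have length zero, and the number of handles plus the number of other holes is at least two. A curve parallel to another hole has $w=0$. Every handle contains a nonseparating curve with $w=0$ as well, because its Dehn twists act on a pair of winding numbers by elementary matrices. A band sum $c$ of two such curves, taken from different holes or handles, has $w(c)=\pm2$. Some nonseparating arc from $o$ crosses $c$ exactly once. Twisting about $c$ changes its weight by any even number.
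\end{proof}

Let $o$ be the midpoint of a leg. A \emph{half-arc} is a nonseparating arc from $o$ which becomes admissible when its start slides to one of the two ends of the leg. The resulting arc is its \emph{rounding}. Being a half-arc means having one of two consecutive weights, so (S) and Lemma \ref{lem:exist} produce half-arcs. When cutting along half-arcs, we regard half of the leg together with the adjacent copy of a half-arc as a single side. Cutting along one half-arc gives sides of lengths $1$ and $2$ and preserves the mass.

A graded surface of positive area with at least one leg contains a nonseparating admissible arc unless it is a disc or a one-holed torus of area $d$. This follows from Lemma \ref{lem:exist}, except for an annulus, where one slides over sides of length $1$. We call discs and one-holed tori of area $d$ \emph{exceptional}.

\subsection{Proof of Theorem \ref{thm:conn}}
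If $S\ne\emptyset$, part (a) follows by cutting repeatedly along admissible arcs. If $S=\emptyset$, it suffices to find one nonseparating admissible arc. Suppose that a small cut system contains none. All its arcs then have $w=\pm1$, and since the grading is not odd, $d$ is odd. The annulus cut out by $h-1$ of the arcs has lengths $0$ and $2$. The heights along a staircase fill a residue class modulo $2$, which contains a multiple of $d$.

We prove (b) by induction on $h$, the case $h\le1$ being trivial. The hypotheses pass to the complement of a nonseparating admissible arc $\alpha$. Hence the admissible cut systems containing $\alpha$ lie in a single $d$-equivalence class $[\alpha]$. We must show that all these classes agree.

\smallskip\noindent{\it Step 1. Disjoint nonseparating admissible arcs $\beta,\beta'$ have the same class.}
If their union is nonseparating, it extends to an admissible cut system by (a). Otherwise it cuts $\Sg$ into two graded surfaces. If one of these contains a nonseparating admissible arc $\gamma$, then $[\beta]=[\gamma]=[\beta']$. So suppose that both are exceptional. As $h\ge2$, one of them is a torus of area $d$. Then $r\ge3$, and the other is a disc of area at least $2d$. This disc has an admissible diagonal $\beta''$ separating $\beta$ from $\beta'$. Each of the pairs $\beta,\beta''$ and $\beta'',\beta'$ cuts off a torus of area at least $2d$, which is the previous case.

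\smallskip\noindent{\it Step 2. The roundings $\beta,\beta'$ of disjoint half-arcs $\zeta,\zeta'$ have the same class.}
By Step 1 we may assume that the roundings cross. Then $\zeta$ and $\zeta'$ start at the midpoint $o$ of the same leg $e$ and are rounded towards each other. Their corner at $o$ spans a triangle; let $\gamma$ be its third side. The arcs $\beta,\beta'$ are the diagonals of a quadrilateral with opposite sides $e$ and $\gamma$. By (G1) we have $w(\gamma)=0$, and the other two sides have length $0$ seen from inside and $2$ seen from outside.

If $\gamma$ is a nonseparating arc, then $[\beta]=[\gamma]=[\beta']$. This covers all cases in which $\zeta\cup\zeta'$ is nonseparating. Otherwise $\gamma$ divides $\Sg$ into a part $\Sg_1$ containing the quadrilateral and a part $\Sg_2$, which is empty if $\gamma$ is a leg. If $\Sg_2$ contains a nonseparating admissible arc, Step 1 concludes. If $\Sg_2$ is a disc, slide the far end of $\zeta'$ over all but one of its legs. The new rounding is admissible and disjoint from $\beta'$, so we are reduced to $\Sg_2=\emptyset$. If $\Sg_2$ is a torus of area $d$, then $r\ge3$. Thus we may assume that $\Sg_1$ has area at least $2d$.

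Removing the triangle from $\Sg_1$ leaves a tame piece $R$ of the same mass, all of whose sides have positive length. Lemma \ref{lem:exist} leaves three possibilities.
\begin{itemize}
\item There is a half-arc $\zeta''$ from $o$ which is nonseparating in $R$. Then $\zeta\cup\zeta''$ and $\zeta'\cup\zeta''$ are nonseparating, and we are done.
\item $R$ is a disc. Then $\Sg_1$ is an annulus, and Lemma \ref{lem:stair} with $I=\{0\}$ reduces the claim to Step 1.
\item $R$ is a once-punctured disc. Then $\Sg_1$ is a once-punctured annulus with legs on both boundary components. Each of $\beta,\beta'$ is disjoint from an admissible arc ending at the puncture. There are admissible arcs from the puncture to both boundary components, and two arcs from the puncture to different components are disjoint. Step 1 concludes.
\end{itemize}

\smallskip\noindent{\it Step 3. The case $S\ne\emptyset$ and $\nu\ge2$.}
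Fix a hole with legs. A \emph{bridge} is an arc from this hole to another one, oriented outwards. Let $w'=w-\frac12$ on bridges and $w'=w$ on all other arcs. Then $w'$ satisfies (G1), and a bridge is small for $w'$ exactly if $w\in\{0,1\}$ on it. Slide the starts of all bridges by half a leg in the direction which lowers $w$. This preserves disjointness and turns small bridges into half-arcs. By Step 2, we can thus give every small bridge a class, in such a way that disjoint bridges have the same class and admissible bridges keep theirs.

Every cut system contains a bridge, so each cut system which is small for $w'$ has a class. An exchange between two of them preserves the class if the common arcs include a bridge. If they do not, their complement is a tame annulus, all of whose spanning arcs are bridges. Then Lemma \ref{lem:stair}, applied to $w'$ and $I=[-\frac12,\frac12]$, shows again that the class is preserved. Admissible cut systems are small for $w'$, so Lemma \ref{lem:euclid} finishes this case.

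\smallskip\noindent{\it Step 4. The case $S\ne\emptyset$ and $\nu=1$.}
Here $g\ge1$, and so $r\ge3$. Fix a leg $e$ with midpoint $o$. Let $R$ be a tame piece without punctures which has $e$ as a side. Let $Z(R)$ be the graph of half-arcs from $o$ that are nonseparating in $R$, with edges given by disjointness. We claim that $Z(R)$ is connected if $R$ has positive genus and mass at least $3d$. By Steps 1 and 2 this suffices, since by Lemma \ref{lem:exist} the complement of any nonseparating admissible arc of $\Sg$ contains a half-arc from $o$.

Suppose first that $R$ is a torus with one or two holes. Let $P$ be the length of the hole containing $o$ and $Q$ the length of the other, if there is one. Then $P\ge3d-2$, respectively $P+Q\ge3d-4$. An arc from $o$ is of the first or second kind according to the hole on which it ends. Its \emph{positions} are the half-arcs obtained by sliding its end without passing $e$. We use the following case of a theorem of Harer \cite[Theorem 1.4]{Har}, see also \cite{Wa}: on a surface of positive genus, the nonseparating arcs between two distinct given boundary points form a connected graph under disjointness.

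Assume that there is only one hole, or that $Q\le d-3$. Then $P-1\ge2d-2$. The positions of an arc of the first kind are pairwise disjoint. Two disjoint nonseparating arcs of the first kind have disjoint positions: by (S), the earlier end can be placed within length $d-1$ of the beginning, and enough length remains for the later end. So the half-arcs of the first kind are connected. By (S), every half-arc of the second kind is disjoint from one of them.

Assume that $Q\ge d-2$. By (S), an arc of the second kind disjoint from a given half-arc has a position disjoint from it. In view of Harer's theorem, it remains to connect the positions of a single arc of the second kind. If $P\ge d-1$, they are all disjoint from one half-arc of the first kind. Otherwise $Q\ge d$. Then (S) shows that consecutive positions are at most one turn apart, so they are disjoint.

Now let $h(R)\ge4$ and argue by induction. Call a small nonseparating arc \emph{usable} if its complement has positive genus. Every small cut system contains at least two usable arcs. Indeed, either the genus is at least two, or there are at least three holes and we take arcs joining different holes. By Lemma \ref{lem:euclid}, any two usable arcs are therefore joined by a sequence of usable arcs in which neighbours $\alpha,\beta$ lie in a common cut system. The graphs $Z(R\setminus\alpha)$ and $Z(R\setminus\beta)$ are connected by induction, and they meet by Lemma \ref{lem:exist}. Finally, let $\zeta\in Z(R)$. A small cut system of $R\setminus\zeta$ together with the rounding of $\zeta$ is a small cut system of $R$. Hence $\zeta\in Z(R\setminus\alpha)$ for some usable $\alpha$. This proves the claim.

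\smallskip\noindent{\it Step 5. The case $S=\emptyset$.}
Let $B$ be an annulus cut out by $h-1$ small arcs, none of them admissible. Its lengths are $0$ and $2$, so the heights along each staircase fill the same residue class modulo $2$. If $d$ is even, this is the even class, since the grading is not odd, and Lemma \ref{lem:stair} applies with $n=d$. If $d$ is odd, then $r$ is even and hence at least $4$, and the lemma applies with $n=2d$. In both cases $B$ has admissible spanning arcs, and by Step 1 they have a common class $[B]$.

Give a small cut system $C$ the class of its admissible arcs. If it has none, which forces $d$ to be odd, give it the class $[B_\alpha]$ of the annulus cut out by $C\setminus\{\alpha\}$, for any $\alpha\in C$. Provided that this is well defined, it is invariant under exchanges, and Lemma \ref{lem:euclid} completes the proof.

So let $\alpha,\beta\in C$ be distinct. A staircase of $B_\beta$ through $\beta$ contains admissible arcs one level above and one level below $\beta$. With $\beta$ they bound two polygons of mass $d$ with disjoint interiors. One of these, say the one bounded by $\beta'$, does not contain both copies of $\alpha$. If it contains one copy, then $\beta'$ is a spanning arc of $B_\alpha$. If it contains none, removing it from $B_\alpha$ leaves an annulus of mass at least $3d$ with just one side of odd length. A staircase in this annulus has a run of even steps of total length at least $2d$. It therefore contains an admissible arc, which is disjoint from $\beta'$. In both cases $[B_\alpha]=[B_\beta]$.\qed

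\subsection{History}
Lemma \ref{lem:euclid} follows the pattern of Maazen's Euclidean argument for complexes of partial bases \cite{Maa}, with division replaced by an intermediate value argument on a staircase. Connectivity of admissible curves and arcs in large genus, and the idea of producing them by twisting, are central in \cite{CS}.

\section{Handles}

From now on we work with words, that is, up to isomorphism.

\subsection{The one-holed torus}
Consider a word $(a\,U_1\,b\,U_2\,\bar a\,U_3\,\bar b\,U_4)$ whose only chords are $a$ and $b$. Its $p=D-2$ legs appear on the boundary in the order $(U_3U_2U_1U_4)$. For a fixed type, the word is thus described by the points
\[
z_1\le z_2\le z_3\le z_4\le z_1+p
\]
at which these four segments begin. The chords enclose $P_a=z_4-z_2+1$ and $P_b=z_3-z_1+1$ letters, and $P_b=P_a-|U_1|+|U_3|$. The exchange $(x,y)$ at $a$ fixes $z_2,z_4$. It changes $|U_1|$ by $-x$ modulo $P_a$ and $|U_3|$ by $y$ modulo $D-P_a$. This gives the following rule, for any divisor $d$ of $D$.
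\begin{enumerate}
\item[(T)] A $d$-exchange at $a$ can move $z_1,z_3$ to exactly those points for which $P_b$ keeps its residue modulo $\gcd(d,P_a)$. In particular, $P_b$ can become any number in $[1,D-1]$ with this residue. The same holds for $b$ and $z_2,z_4$.
\end{enumerate}
So the \emph{rotation number} $\rho=\gcd(d,P_a,P_b)$ is invariant. It can be any divisor of $d$.

\begin{lem}\label{lem:torus}
Two such words with the same type and rotation number are $d$-equivalent.
\end{lem}
\begin{proof}
By (T) and the Chinese remainder theorem we can arrange $\gcd(d,P_b)=\rho$, then $P_a=\rho$, and then $P_b=\rho$ with $z_1=z_2$. It remains to translate the resulting quadruple by one. For $\rho\ge2$ use
\[
(0,0,\rho-1,\rho-1)\to(0,1,\rho-1,\rho)\to(1,1,\rho,\rho).
\]
For $\rho=1$ use
\[
(0,0,0,0)\to(0,0,0,d-1)\to(1-d,0,1,d-1)\to(1-d,1,1,1)\to(1,1,1,1).
\]
All these quadruples satisfy $z_4\le z_1+p$, because $p\ge2d-2$.
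\end{proof}

\subsection{Inserting a handle}
Let $\bar W$ be a word of area $D-4$, and let $\rho\mid d$. Take a one-holed torus word with rotation number $\rho$ whose legs, in their order on the boundary, are the letters of $\bar W$. Then glue these legs as prescribed by $\bar W$. By Lemma \ref{lem:torus}, the $d$-equivalence class $\bar W\oplus\rho$ of the result is well defined. Its surface has the same holes as that of $\bar W$, and one more handle. A word of positive genus has two linked chords, so its class is of this form.

For a chord $t$ of $\bar W=(tX\bar tY)$ put $m_t=|X|+2$.

\begin{lem}\label{lem:rel}
Let $\bar W'$ arise from $\bar W$ by a mutation of area $P-2$ at $t$, where $2\le P\le D-2$. For every integer $u$,
\begin{equation}\label{eq:rel}
\bar W\oplus\gcd(d,P,u)=\bar W'\oplus\gcd(d,P,u-m_t).
\end{equation}
\end{lem}
\begin{proof}
Write $\bar W=(t\,AE\,\bar t\,CB)$ and $\bar W'=(t\,EA\,\bar t\,BC)$, with $|A|+|B|=P-2$. Consider a word $(c\,X\,\bar c\,Y)$ in which $X$ is a rotation of $tAsB$ and $Y$ is a rotation of $\bar tC\bar sE$. Choose the rotations so that the position of $s$ in $X$ minus that of $\bar s$ in $Y$ is congruent to $u$ modulo $\gcd(d,P)$.

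The torus formed by $c,s$ has boundary word $\bar W$ and rotation number $\gcd(d,P,u)$. The torus formed by $c,t$ has boundary word $\bar W'$, up to the name of a chord. The difference of the positions of $t$ and $\bar t$ is $u-|A|+|C|$. This is congruent to $u-m_t$, because $|C|+|E|+2=D-P$.
\end{proof}

For $\rho\mid d$ put $\eps(\rho)=1$ if $\rho$ is odd, $\eps(\rho)=4$ if $\rho\equiv2\bmod4$ and $4\mid d$, and $\eps(\rho)=2$ otherwise.

\begin{lem}\label{lem:handle}
Let $t$ be a chord of $\bar W$.
\begin{enumerate}
\item[(a)] There is a word $\bar W'$ with $\bar W\oplus\rho=\bar W'\oplus\gcd(\rho,m_t)$.
\item[(b)] If $\rho\mid m_t$ and $D\ge3\rho$, then $\bar W\oplus\rho$ is unchanged by $\eps(\rho)$-exchanges of $\bar W$ at $t$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a) we may assume $\rho\ge2$, and take $P=\rho$ and $u=0$ in \eqref{eq:rel}.

For (b), call a multiple $P\in[2,D-2]$ of $\rho$ \emph{allowed}, unless $\gcd(d,P)/\rho$ is even and $m_t/\rho$ is odd. For allowed $P$, the Chinese remainder theorem gives a $u$ for which both rotation numbers in \eqref{eq:rel} equal $\rho$. So all mutations of area $P-2$ preserve the class. If $t$ has letters on both sides, the allowed value $P=m_t$ and Lemma \ref{lem:gcd} provide all exchanges of shift zero. It therefore suffices that the numbers $P-2$, for allowed $P$, have a greatest common divisor dividing $\eps(\rho)$.

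If $D=4$ there is no nontrivial exchange. Otherwise, for $\rho=1$ take $P=3$. For $\rho\ge2$ the value $P=\rho$ is allowed. If $2\rho$ is allowed as well, we obtain $\gcd(\rho-2,2\rho-2)=\gcd(\rho,2)$. If not, then $d/\rho$ is even, so $D\ge4\rho$ and $3\rho$ is allowed. We then obtain $\gcd(\rho-2,3\rho-2)=\gcd(\rho-2,4)=\eps(\rho)$.
\end{proof}

\section{Computing the pushforward}

In this section the punctures are numbered, and isomorphisms and equivalences respect the numbering. The statements of Theorem A follow from their numbered versions.

\subsection{Invariants of gradings}\label{par:invariants}
The \emph{colouring} invariant records whether a grading is bipartite and, if so, its colouring.

In genus one let $n=\gcd(d,m_1,\dots,m_\nu)$. Capping the $i$-th hole creates a singularity of order $-m_i$. Modulo $n$, the grading therefore extends over the closed torus, where it differs from a constant line field by a cohomology class. So the \emph{rotation number} $\gcd(n,w(a),w(b))$ is the same for all simple closed curves $a,b$ meeting once. By (G3), the rotation number of $\bar W\oplus\rho$ is $\gcd(\rho,m_1,\dots,m_\nu)$.

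The \emph{Arf invariant} is defined if $4\mid d$ and $w$ is bipartite. The line field is then orientable and its singularities have even index. Remove neighbourhoods of the holes. Along the new boundary, the vector field depends only on the colouring. Attach a sphere with $\nu$ holes, carrying an extension of this field with singularities of even index, chosen once for each type and colouring. The resulting closed surface has a spin structure, whose quadratic form takes the value $w(c)/2+1$ on a simple closed curve $c$ of $\Sg$ \cite{Jo}. Let $\Arf(w)$ be its Arf invariant. For bipartite $\bar W$, graded modulo $4$, and even $\rho$, additivity gives
\begin{equation}\label{eq:arf}
\Arf(\bar W\oplus\rho)=\Arf(\bar W)+\rho/2+1\quad\text{in }\Z/2.
\end{equation}

\subsection{Genus zero}\label{par:zero}
The group $H_1(\Sg\setminus V;\Z/d)$ is generated by the classes $\del_i$ of the holes, with $\sum\del_i=0$. The pure mapping class group is generated by Dehn twists. By (G2) and (G3), the twist about a curve enclosing the holes in $I$ translates the gradings by plus or minus
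\[
\Big(\sum_{i\in I}m_i-2\Big)\sum_{i\in I}\del_i=\sum_{i\in I}(m_i-2)\del_i+\sum_{i<l\text{ in }I}(m_l\del_i+m_i\del_l).
\]
Hence the orbits form a torsor under $\mathsf A$. This is the first part of Theorem B.

Let $d=4$. Bipartite gradings with the same colouring differ by an element of $2\mathsf A$. In this group $2\del_i=0$ if $4\mid m_i$, and all the other $2\del_i$ coincide. Adding $2\del_i$ changes the Arf invariant by the value $m_i/2$ of the quadratic form on $\del_i$. So the colouring and the Arf invariant determine a bipartite grading up to isomorphism, and both values of $\Arf$ occur exactly if some $m_i\equiv2\bmod4$.

\begin{prop}\label{prop:zero}
Words of genus zero with isomorphic graded surfaces are $d$-equivalent.
\end{prop}
\begin{proof}
By Theorem \ref{thm:conn} we may assume that $S=\emptyset$ and $d$ is odd. A cut system is then a tree on the punctures. Cutting along one edge gives a surface with one hole with $m=4$ and all others with $m=2$. Its group $\mathsf A$ vanishes, so all trees with an edge between two given punctures are $d$-equivalent. Any two pairs of punctures are the ends of edges of a common tree.
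\end{proof}

\subsection{Positive genus}
\begin{lem}\label{lem:bip}
Two bipartite words of the same type and colouring are $2$-equivalent. If their area is a multiple of $4$ which is at least $8$, and their Arf invariants agree, they are $4$-equivalent.
\end{lem}
\begin{proof}
The colouring determines the $\Z/2$-grading. So the first claim is trivial for $h\le1$, and it follows from Theorem \ref{thm:conn} if the area is at least $6$, or is $4$ and the genus is zero. The remaining bipartite words are $(a\bar ab\bar b)$, $(ab\,x\,\bar a\bar b\,y)$ and $(abc\bar a\bar b\bar c)$. Each is determined by its type and colouring.

In genus zero the second claim follows from \S\ref{par:zero}. In positive genus take $d=4$, and write the two classes as $\bar W\oplus\rho$ and $\bar W'\oplus\rho'$ with $\rho,\rho'\in\{2,4\}$. By the first claim and Lemma \ref{lem:gcd}, $\bar W$ and $\bar W'$ are joined by mutations of area $2$. So \eqref{eq:rel} with $P=4$ gives $\bar W\oplus\rho=\bar W'\oplus\rho''$ for some $\rho''\in\{2,4\}$. By \eqref{eq:arf}, $\rho''=\rho'$.
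\end{proof}

\begin{prop}\label{prop:pos}
Let two words of positive genus have the same type and the same invariants. If $r=2$, assume that neither is hyperelliptic. Then they are $d$-equivalent, and in genus one their rotation number is at most $D/3$.
\end{prop}
\begin{proof}
Write the class of one of the words as $\bar W\oplus\rho$ with $\rho$ minimal. By Lemma \ref{lem:handle}(a), $\rho$ divides $m_t$ for every chord $t$ of $\bar W$.

Suppose that $D=2\rho$. Then $\rho=d$ and all $m_t$ equal $d$, so all chords of $\bar W$ join opposite letters. Inserting the torus word $(ab\,U\,\bar a\bar b\,U')$ with $|U|=|U'|$ gives a hyperelliptic word, contrary to Lemma \ref{lem:hyp}. Hence $D\ge3\rho$. By Lemma \ref{lem:handle}(b) and minimality, we may now replace $\bar W$ by any $\eps$-equivalent word, where $\eps=\eps(\rho)$.

Next we show that the invariants determine $\rho$. The word is bipartite exactly if $\rho$ is even, and then $\bar W$ is bipartite with the same colouring. In genus one the chords of $\bar W$ form a tree on the holes, and $m_t$ is the sum of the $m_i$ on one side of $t$. Since $\sum m_i=D$, it follows that $\rho$ divides all $m_i$. So $\rho$ is the rotation number.

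In higher genus $\bar W$ has linked chords $s,t$. If $\rho\ge3$, then $D-5\ge2\eps$. By (T), some $\eps$-exchange at $t$ then changes $m_s$ by $\pm\eps$. Minimality gives $\rho\mid\eps$, which contradicts the definition of $\eps$. So $\rho=2$ for bipartite words and $\rho=1$ for the others.

The two classes are therefore $\bar W\oplus\rho$ and $\bar W'\oplus\rho$ with the same minimal $\rho$, and it suffices to show that $\bar W$ and $\bar W'$ are $\eps$-equivalent. For $\eps=1$ this is Lemma \ref{lem:all}, and for $\eps=2$ it is Lemma \ref{lem:bip}. For $\eps=4$ and $d\ge8$ it follows from \eqref{eq:arf} and Lemma \ref{lem:bip}. For $\eps=d=4$, Lemma \ref{lem:bip} applies to the original words.
\end{proof}

\begin{proof}[Proof of Theorem B]
It remains to treat positive genus. We can add $d$ legs to a hole, even to a puncture, by inserting a singularity of order $d$ next to it. This identifies the gradings of the two surfaces, compatibly with mapping classes and with the invariants. So we may assume that $S\ne\emptyset$ and that $r$ is large. Then every grading comes from a word by Theorem \ref{thm:conn}(a), and the invariants are complete by Proposition \ref{prop:pos}.

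There are $c$ colourings, and by Theorem \ref{thm:conn}(a) each is that of a bipartite word $\bar W$ of genus $g-1$. For $g\ge2$, the classes $\bar W\oplus\rho$ with $\rho\mid\gcd(d,4)$ realize all values, by \eqref{eq:arf}. For $g=1$, the proof of Proposition \ref{prop:pos} shows that the classes are the $\bar W\oplus\rho$ with $\rho\mid\gcd(d,m_1,\dots,m_\nu)$, where $\bar W$ is bipartite if $\rho$ is even. By \eqref{eq:arf} and \S\ref{par:zero}, each even $\rho$ and each colouring contribute $\kappa$ classes.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{prop:push} gives (3), and together with Theorem \ref{thm:conn} it gives (1). The first two assertions of (2) follow from Propositions \ref{prop:zero} and \ref{prop:pos} and Lemma \ref{lem:hyp}.

By Theorem \ref{thm:conn}(a), every grading which is not odd comes from a word. Suppose that this word is hyperelliptic. If $g\ge2$, then $d\ge3$ and its class is $\bar W\oplus d$. The class $\bar W\oplus\gcd(d,4)$ has the same invariants, and hence the same graded surface by Theorem B. It is not hyperelliptic unless $d=4$.

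In the other cases no non-hyperelliptic word has this graded surface. For $g=0$ we have $h\le1$, and all words of the type are hyperelliptic. For $g=1$ the rotation number is $d>D/3$, which Proposition \ref{prop:pos} excludes. For $d=4$ the word is bipartite, and Lemmas \ref{lem:bip} and \ref{lem:hyp} apply.
\end{proof}

\subsection{History}
The operation $\oplus$ is modelled on the bubbling of handles of Kontsevich and Zorich \cite{KZ}, who also isolated the hyperelliptic components of strata. The rotation number is due to Boissy \cite{Bo1}, and related invariants in genus zero occur in \cite{Bo2}. Arf invariants relative to the boundary and orbits of line fields are studied in \cite{RW,LP}. No novelty is claimed for these invariants themselves. The new point is that they classify ribbon graphs with restricted valences.

\section{Flips}

\begin{proof}[Proof of Theorem C]
A dissection contains a cut system, and by (G1) all its arcs are admissible for the grading of this system. A flip preserves the grading, since the cut system can be chosen to avoid the flipped arc. Conversely, every cut system extends to a dissection with the prescribed sizes. So all gradings which are not odd occur, by Theorem \ref{thm:conn}(a).

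The dissections containing a given cut system are dissections of a polygon, and these are joined by flips. Indeed, flips can raise the number of diagonals at a chosen corner until all diagonals end there, and a flip can then interchange any two neighbouring polygons. Two cut systems related by a mutation of area $a_i$ lie in a common dissection. By Lemma \ref{lem:gcd} and Theorem \ref{thm:conn}(b), all dissections with the same grading are therefore joined by flips. By (G2) there are $d^h$ gradings. If $d$ is even and $S=\emptyset$, then $(d/2)^h$ of them are odd.

Finally let $D=2d$, $g\ge2$ and $d\ne4$, and take the surface of a hyperelliptic word. By Theorem A(2), one of its gradings admits both a hyperelliptic and a non-hyperelliptic cut system. Dissections containing them lie in different components.
\end{proof}

For $D=2d$ in positive genus we have thus determined the flip classes up to homeomorphism, which is what the envelope requires. We have not determined them up to isotopy.

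\begin{rmk}\label{rmk:derived}
Theorem \ref{thm:conn} says that, for $r\ge3$, the poset of admissible arc systems cutting $\Sg$ into polygons is connected. For $d=1$ this poset is contractible, which underlies \cite{Co}. For each $d\ge2$ contractibility fails. Take genus $g$ and a single hole with $1\le|S|\le d$. The poset has dimension $r-1$, and a subgroup of finite index in a group $\Z^{3g-2}$ of Dehn twists acts freely on it. But $3g-2>r-1$ for large $g$. So the derived envelope of $\O_N$ is in general not the moduli space of graded surfaces.
\end{rmk}

\end{document}
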